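\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On the maximum number of median orders of a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A median order (or Slater order) of a tournament is an ordering of its vertices with as few backward edges as possible.
Let $M(n)$ be the largest number of median orders of an $n$-vertex tournament; equivalently, the largest number of minimum feedback arc sets.
The known constructions have fewer than $2.28^n$ median orders, and the known upper bound is $n^{O(1)}n!/2^n$, obtained by counting Hamilton paths.
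This leaves open whether $M(n)$ is exponential in $n$. We prove that it is not.
In fact, both known bounds are off by a superexponential factor: there is a constant $c>0$ such that for all large $n$,
$$
(\log n)^{cn} \le M(n) \le \frac{n!}{(\log n)^{cn}}\;.
$$
The construction is recursive, and each step orients the edges according to an affine plane and a Hadamard matrix.
\end{abstract}

\section{Introduction}

A {\em tournament} is a complete graph in which every edge has been given a direction.
We write $u \to v$, and say that $u$ {\em beats} $v$, if the edge between $u$ and $v$ points to $v$.
Set $a(u,v)=1$ if $u \to v$, $a(u,v)=-1$ if $v \to u$, and $a(v,v)=0$.
For disjoint vertex sets $X,Y$, let $a(X,Y)=\sum_{u \in X,\, v \in Y} a(u,v)$.
The {\em ordinal sum} of a sequence of tournaments is obtained from their disjoint union by directing all remaining edges from earlier tournaments to later ones.
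We use $\log$ for the logarithm to base $2$.

The {\em value} of an ordering $\pi=(v_1,\ldots,v_n)$ of the vertices of a tournament $T$ is
$$
\val(\pi)=\sum_{i<j} a(v_i,v_j)\;,
$$
the number of forward edges minus the number of backward edges.
Let $\opt(T)$ be the largest value of an ordering. An ordering that attains it is a {\em median order}.
Taking backward edges is a bijection between the median orders and the minimum feedback arc sets of $T$.
We denote the number of median orders of $T$ by $M(T)$, and the maximum of $M(T)$ over all $n$-vertex tournaments by $M(n)$.

Slater \cite{slater} proposed median orders as the best rankings of the players of a round-robin competition.
They have since become a standard notion in social choice and in combinatorial optimization (see the surveys \cite{CHW,CH10}),
and, following Havet and Thomass\'e \cite{HT}, a standard tool for embedding problems in tournaments.
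The best ranking need not be unique, and $M(n)$ measures how far from unique it can be.

The known estimates for $M(n)$ can be found in the papers of Charon and Hudry \cite{CH00,CH10}; see also Woirgard \cite{woirgard}.
Iterated substitution of the directed triangle into itself shows that when $n$ is a power of $3$,
$$
M(n) \ge 3^{(3n-2\log_3 n-3)/4}=(2.279\ldots+o(1))^n\;.
$$
In the other direction, every median order is a directed Hamilton path \cite{RT}, since otherwise two consecutive vertices could be interchanged.
Hence Alon's theorem on Hamilton paths \cite{alon90} gives $M(n)=O(n^{3/2}n!/2^n)$, and the polynomial factor was lowered by Friedgut and Kahn \cite{FK}.
Little more can be gained in this way, because Szele \cite{szele} showed that some tournaments have at least $n!/2^{n-1}$ Hamilton paths.
To the best of our knowledge, it was not known whether $M(n) \le C^n$ for some constant $C$, nor whether $M(n) \ge n!/C^n$ for some constant $C$.
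Our main result answers the first question.

\begin{theorem}\label{t:lower}
For all sufficiently large $n$, $M(n) \ge (\log n)^{n/2000}$.
\end{theorem}

Our second result answers the other one.

\begin{theorem}\label{t:upper}
There is a constant $c>0$ such that for all sufficiently large $n$, $M(n) \le n!/(\log n)^{cn}$.
\end{theorem}

\begin{corollary}
As $n \to \infty$, we have $M(n)^{1/n} \to \infty$ and $M(n)^{1/n}/n \to 0$.
\end{corollary}

We have not tried to optimize the constants, and the two theorems do not determine the order of magnitude of $\log M(n)$.

We briefly describe the proof of Theorem \ref{t:lower}.
Since $M$ is supermultiplicative, it suffices to turn any tournament $T$ into a polynomially larger one in which the logarithm of the number of median orders, per vertex, has grown by a constant.
We lay out many copies of $T$ in a row and make a fixed proportion of the vertices mobile.
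Each mobile vertex has two possible locations, far apart, and it shares them with a twin.
As long as every two twins occupy different locations, all copies of $T$ are intact and keep all their median orders.
So we need exponentially many such placements to be exactly tied, and no other placement to be better.

The value of a placement is a quadratic function of the choices made.
We orient the edges so that this function is minus a squared Euclidean distance in a space of relatively small dimension, less a large penalty for every two twins that choose the same location.
The pigeonhole principle then supplies the ties.
The required vectors are the mutually unbiased bases that Wocjan and Beth \cite{WB} construct from nets and Hadamard matrices.

Two other ingredients have precedents. A quadratic term of the kind that we use underlies the fence inequalities for the linear ordering polytope \cite{GJR}.
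Edges whose contributions cancel are used in the hardness proofs for the feedback arc set problem in tournaments \cite{alon06,CTY}.

For Theorem \ref{t:upper} we show that in any interval of length $\ell$ of a median order, many vertices lose $\Omega(\sqrt{\ell})$ when they are moved elsewhere in the interval.
This loss can still be detected after a small random set of vertices has been erased, so the positions of the erased vertices can be encoded more cheaply than usual.

Section 2 collects the lemmas that we need. Theorem \ref{t:lower} is proved in Section 3 and Theorem \ref{t:upper} in Section 4.
Section 5 contains some remarks and open problems.

\section{Lemmata}

\begin{lemma}\label{l:basic}
(i) In an ordinal sum, every concatenation of median orders of the summands is a median order. In particular, $M(n+n') \ge M(n)M(n')$.\\
(ii) If $\ell \le n$, then $M(n)/n! \le (M(\ell)/\ell!)^{\lfloor n/\ell \rfloor}$.
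\end{lemma}
\Proof
A concatenation as in (i) is optimal inside each summand, and all edges between summands go forward.
For (ii), note that an interval of a median order is a median order of the subtournament that it induces.
Take a uniformly random ordering, and condition on the vertex sets of $\lfloor n/\ell \rfloor$ disjoint intervals of length $\ell$.
The orderings of these intervals are then independent and uniform, and each is a median order with probability at most $M(\ell)/\ell!$.
\qed

\medskip
The next two lemmas are used for Theorem \ref{t:lower}.
Let $w \ge 64$ be a power of $2$ and let $\F$ be the field with $w$ elements.
Let $H$ be a Hadamard matrix with rows and columns indexed by $\F$, normalized so that $H_{\gamma,0}=1$ for all $\gamma$.
(Sylvester's matrix will do.)
For $s=(\alpha,\beta,\gamma) \in \F^3$, define a vector $f_s$, with coordinates indexed by the points of the affine plane $\F^2$, by
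$$
f_s(\xi,\eta)=\begin{cases} H_{\gamma,\xi} & \mbox{if } \eta=\alpha\xi+\beta,\\ 0 & \mbox{otherwise.}\end{cases}
$$
Thus $f_s$ is a row of $H$ written along a line. We call $\alpha$ the {\em slope} of $s$.
This is the construction of \cite{WB}. Let $L=\{0\} \times \F$.

\begin{lemma}\label{l:vectors}
(i) $\|f_s\|^2=w$ and $\sum_{p \in L} f_s(p)=1$ for every $s$.\\
(ii) If $s \neq s'$ have the same slope, then $\langle f_s,f_{s'} \rangle=0$.\\
(iii) If $s$ and $s'$ have different slopes, then $\langle f_s,f_{s'} \rangle \in \{-1,1\}$.
\end{lemma}
\Proof
The support of $f_s$ has $w$ points, and it meets $L$ only in $(0,\beta)$, where the entry is $1$.
Two distinct vectors with the same slope either have disjoint supports or are distinct rows of $H$ on the same line.
Two lines with different slopes have exactly one common point.
\qed

\begin{lemma}\label{l:ties}
There is a vector $y$ with even integer coordinates such that $|\langle f_s,y \rangle| \le 2w^{5/2}$ for all $s$, and such that
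$$
\sum_{s \in \F^3} \sigma_s f_s=y
$$
has at least $2^{w^3/2}$ solutions $\sigma \in \{-1,1\}^{\F^3}$.
\end{lemma}
\Proof
For a uniformly random $\sigma$, the expectation of $\|\sum_s \sigma_s f_s\|^2$ is $w^4$.
Hence at least $2^{w^3-1}$ choices of $\sigma$ give a sum of squared norm at most $2w^4$.
Each point of $\F^2$ is in the support of exactly $w^2$ of the vectors, so each coordinate of a sum is an even integer in $[-w^2,w^2]$.
There are therefore at most $w^{3w^2}$ possible sums.
It follows that some $y$ with $\|y\|^2 \le 2w^4$ occurs at least $2^{w^3-1}w^{-3w^2} \ge 2^{w^3/2}$ times, where we used $w \ge 64$.
The bound on $\langle f_s,y \rangle$ follows from the Cauchy--Schwarz inequality.
\qed

\medskip
The remaining lemmas are used for Theorem \ref{t:upper}. The first is the classical argument for unbalancing lights (see \cite{AS}).

\begin{lemma}\label{l:disc}
If $A$ and $B$ are disjoint sets of $q$ vertices each in a tournament, then there are $X \subseteq A$ and $Y \subseteq B$ with $|a(X,Y)| \ge q^{3/2}/8$.
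\end{lemma}
\Proof
Choose independent uniform signs $\xi_v$ for $v \in B$, and for $u \in A$ let $S_u=\sum_{v \in B} \xi_v a(u,v)$.
As $E[S_u^2]=q$ and $E[S_u^4] \le 3q^2$, H\"older's inequality gives $E|S_u| \ge \sqrt{q/3} \ge \sqrt{q}/2$.
So there are signs $\xi_v$ and $\eta_u$ with $\sum_{u,v} \eta_u \xi_v a(u,v) \ge q^{3/2}/2$.
These signs split $A \times B$ into four product sets, and one of them is as required.
\qed

\medskip
Let $(v_1,\ldots,v_n)$ be a median order. By {\em gap $g$} we mean the place immediately after position $g$.
For a vertex $v=v_i$, define
$$
h_v(g)=\sum_{k \le g} a(v_k,v)\;, \qquad d_v(g)=h_v(i)-h_v(g)\;.
$$
Moving $v$ alone to gap $g$ changes the value by $-2d_v(g)$. In particular, $d_v(g) \ge 0$.

\begin{lemma}\label{l:move}
Let $g<g'$. Let $X$ be a set of vertices in positions at most $g$, and let $Y$ be a set of vertices in positions $g+1,\ldots,g'$. Then
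$$
-\sum_{v \in X \cup Y} d_v(g) \le a(X,Y) \le \sum_{v \in X \cup Y} d_v(g')\;.
$$
\end{lemma}
\Proof
Fix a gap, and consider the individual moves of the vertices of $U=X \cup Y$ to this gap.
If two vertices of $U$ are on the same side of the gap, then exactly one of their two moves reverses their relative order.
If they are on opposite sides, then neither does.
Hence the sum of the individual changes equals the change caused by moving all of $U$ to the gap at once, provided that we reverse the pairs of $U$ that were on the same side and keep the others.

Write $\overline{X}$ and $\overline{Y}$ for $X$ and $Y$ listed in reverse.
Placing $\overline{X}\,\overline{Y}$ in gap $g$ thus changes the value by $-2\sum_{v \in U} d_v(g)$.
Placing $\overline{Y}\,\overline{X}$ there instead changes it by a further $-2a(X,Y)$.
The total cannot be positive, which proves the first inequality.
Likewise, placing $\overline{Y}\,\overline{X}$ in gap $g'$ changes the value by $-2\sum_{v \in U} d_v(g')$, and placing $\overline{X}\,\overline{Y}$ there instead adds $2a(X,Y)$.
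This proves the second inequality.
\qed

\begin{lemma}\label{l:loss}
Let $I$ be an interval of $\ell$ positions in a median order, where $8$ divides $\ell$.
Then at least $\ell^2/32$ pairs $(i,g) \in I \times I$ satisfy $d_{v_i}(g) \ge \sqrt{\ell}/50$.
\end{lemma}
\Proof
Let $I_1,I_2,I_3,I_4$ be the consecutive quarters of $I$, and put $q=\ell/8$ and $\lambda=\sqrt{\ell}/50$.
Fix $g \in I_2$ and $g' \in I_4$.
Suppose that each of $I_1$ and $I_3$ contains $q$ vertices $v$ with $d_v(g)<\lambda$ and $d_v(g')<\lambda$.
Then Lemmas \ref{l:disc} and \ref{l:move} give $q^{3/2}/8 \le 2q\lambda$, which is false.
So at least $\ell/8$ vertices $v$ in $I$ have $\max\{d_v(g),d_v(g')\} \ge \lambda$.
Summing over $\ell/4$ disjoint pairs $(g,g')$ proves the lemma.
\qed

\section{Proof of Theorem \ref{t:lower}}

We deduce Theorem \ref{t:lower} from the following amplification step.

\begin{theorem}\label{t:step}
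Let $m \ge 16$ be a power of $2$ and let $T$ be a tournament with $m$ vertices.
There is a tournament $T^*$ with $N=2^{14}m^3$ vertices such that $M(T^*) \ge 2^{N/512}M(T)^{N/m}$.
\end{theorem}

\begin{lemma}
Theorem \ref{t:step} implies Theorem \ref{t:lower}.
\end{lemma}
\Proof
Let $m_0=16$ and $m_{j+1}=2^{14}m_j^3$, so that $\log m_j=11 \cdot 3^j-7$.
By induction, Theorem \ref{t:step} gives $M(m_j) \ge 2^{jm_j/512}$.
Given $n$, choose $j$ with $m_j \le n<m_{j+1}$. Then $j>(\log\log n-\log 33)/\log 3$. By Lemma \ref{l:basic}(i),
$$
M(n) \ge M(m_j)^{\lfloor n/m_j \rfloor} \ge 2^{jn/1024}\;.
$$
Since $1024\log 3<2000$, this is at least $(\log n)^{n/2000}$ for large $n$.
\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{t:step}.}
Let $w=4m$, and let the vectors $f_s$ and $y$ be as in Lemmas \ref{l:vectors} and \ref{l:ties}.
We call the elements of $\F^3$ {\em switches}.
Partition the $w^2$ switches of each slope into $4w$ {\em groups} of size $m$, and identify each group with the vertex set of $T$.
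There are $K=4w^2$ groups. Number them $1,\ldots,K$ so that the groups of each slope form an interval.
Let $i \mapsto i^*$ be the permutation of $\{1,\ldots,K\}$ that reverses each of these intervals.

The tournament $T^*$ has two kinds of vertices.
Each switch $s$ gives two {\em tokens}, $(s,1)$ and $(s,-1)$.
In addition there are $2K$ {\em walls} $W_1,\ldots,W_{2K}$, each of which is an ordinal sum of $127$ copies of $T$.
A wall has $\omega=127m$ vertices.
Since $Km=w^3$, the total number of vertices is $2w^3+254w^3=256w^3=N$.

We also have $2K$ {\em cells} $C_1,\ldots,C_{2K}$. These are not vertices, but locations in which tokens will be placed.
The cells and walls are arranged in the sequence
\begin{equation}\label{e:row}
C_1,\,W_1,\,C_2,\,W_2,\,\ldots,\,C_{2K},\,W_{2K}\;.
\end{equation}
The tokens of group $i$ have {\em left home} $C_i$ and {\em right home} $C_{K+i^*}$.
Each cell is a home of exactly one group.

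The edges inside the walls have already been oriented. The other edges are oriented as follows.
\begin{itemize}
\item[(a)]
If $h<h'$, then every vertex of $W_h$ beats every vertex of $W_{h'}$.

\item[(b)]
Let $z=(s,\epsilon)$ be a token with homes $C_l$ and $C_r$, where $l<r$.
It is beaten by all vertices of the walls that precede $C_l$, and it beats all vertices of the walls that follow $C_r$.
List the vertices of $B_z=W_l \cup \cdots \cup W_{r-1}$ wall by wall, and put
$$
\mu_z=|B_z|\;, \qquad t_z=\epsilon \langle f_s,y \rangle/2\;.
$$
Let $B'_z$ consist of the first $\mu_z/2-t_z$ vertices of the list, and let $B''_z$ consist of the other $\mu_z/2+t_z$.
The token $z$ beats the vertices of $B'_z$ and is beaten by those of $B''_z$.

\item[(c)]
Let $z=(s,\epsilon)$ and $z'=(s',\epsilon')$ be tokens of groups $i<i'$.
If $s$ and $s'$ have different slopes, then $a(z,z')=-\epsilon\epsilon'\langle f_s,f_{s'} \rangle$.
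If they have the same slope, then $a(z,z')=\epsilon\epsilon'$.

\item[(d)]
If $s \neq s'$ are in the same group, then $(s,\epsilon) \to (s',\epsilon')$ if and only if $s \to s'$ in $T$.
Finally, $(s,1) \to (s,-1)$ for every $s$.
\end{itemize}
Rule (c) is well defined by Lemma \ref{l:vectors}(iii).
In rule (b), both $\mu_z/2$ and $t_z$ are integers, since $\omega$ and the coordinates of $y$ are even.
Moreover, $r-l \ge K-4w \ge 63K/64$ and $|t_z| \le w^{5/2}$, so
\begin{equation}\label{e:mu}
\mu_z \ge 125w^3\;, \qquad |t_z| \le \mu_z/100\;, \qquad \omega \le \mu_z/100\;.
\end{equation}

An ordering of $T^*$ is {\em tidy} if it is obtained by placing each token in one of its two homes and then listing the contents of the cells and walls according to (\ref{e:row}).
The order inside each cell and each wall is arbitrary.

\begin{claim}\label{c:tidy}
For every ordering $\pi$ of $T^*$ there is a tidy ordering $\pi'$ with $\val(\pi') \ge \val(\pi)$.
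\end{claim}
\Proof
Place a token $z$ in its left home if at most half of the vertices of $B_z$ precede it in $\pi$, and in its right home otherwise.
Let $\pi'$ be the resulting tidy ordering that agrees with $\pi$ inside each cell and each wall.
Call a pair of vertices {\em inverted} if $\pi$ and $\pi'$ order it differently.
An inverted pair is {\em good} if its edge goes forward in $\pi'$, and {\em bad} otherwise.
We have to show that there are at least as many good pairs as bad ones.

By rule (a), all inverted pairs of wall vertices are good. Let $G_0$ be their number.
For a wall vertex $v$, let $p(v)$ be the number of these pairs that contain $v$, so that $\sum_v p(v)=2G_0$.
Let $G_1$ and $D_1$ be the numbers of good and of bad pairs that consist of a token and a wall vertex.
Let $D_2$ be the number of bad pairs of tokens.

We first bound $D_1$. In this paragraph, ``precede'' and ``follow'' refer to $\pi$.
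Let $z$ be a token that was placed in its left home.
The wall vertices that form a bad pair with $z$ are exactly the vertices of $B''_z$ that precede $z$.
The vertices of $B'_z$ that precede $z$ form good pairs with it.
Call $z$ {\em safe} if at least $0.4\mu_z$ vertices of $B'_z$ precede it.
In this case at most $0.1\mu_z$ vertices of $B''_z$ precede $z$, so $z$ forms at least four times as many good pairs as bad pairs with wall vertices.
If $z$ is not safe, then by (\ref{e:mu}) at least $0.09\mu_z$ vertices of $B'_z$ follow $z$.
A wall vertex $v$ that forms a bad pair with $z$ precedes all of them, and all but at most $\omega$ of them belong to earlier walls than $v$. Hence
\begin{equation}\label{e:unsafe}
p(v) \ge 0.08\mu_z \ge 10w^3\;.
\end{equation}
The same argument applies to a token in its right home, with ``precede'' and ``follow'' interchanged, $B'_z$ and $B''_z$ interchanged, and ``earlier'' replaced by ``later''.

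There are only $2w^3$ tokens. So by (\ref{e:unsafe}), each wall vertex $v$ forms at most $p(v)/5$ bad pairs with tokens that are not safe. Therefore
\begin{equation}\label{e:d1}
D_1 \le \frac{G_1}{4}+\frac{2G_0}{5}\;.
\end{equation}

We now bound $D_2$. For a token $z$, let $q(z)$ be the number of wall vertices that form an inverted pair with $z$, so that $\sum_z q(z)=G_1+D_1$.
Suppose that the tokens $z \in C_h$ and $z' \in C_{h'}$ form an inverted pair. Then $h \neq h'$.
Each of the $|h-h'|\omega$ wall vertices between these two cells forms an inverted pair with $z$ or with $z'$.
So one of the two tokens, say $z$, has $q(z) \ge |h-h'|\omega/2$, and we charge the pair to it.
The partner of $z$ in a pair charged to $z$ lies in one of at most $4q(z)/\omega$ cells, and a cell contains at most $2m$ tokens.
Thus at most $8q(z)/127 \le q(z)/15$ pairs are charged to $z$, and
$$
D_2 \le \frac{G_1+D_1}{15}\;.
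$$
Together with (\ref{e:d1}) this gives $D_1+D_2 \le \frac{1}{3}G_1+\frac{32}{75}G_0 \le G_0+G_1$, as required.
\qed

\medskip
Next we compute the value of a tidy ordering.
For a token $z$, let $x_z=-1$ if $z$ is in its left home and $x_z=1$ if it is in its right home. Put
$$
\sigma_s=\frac{x_{(s,1)}-x_{(s,-1)}}{2} \in \{-1,0,1\}\;, \qquad u=\sum_{s \in \F^3} \sigma_s f_s\;,
$$
and let $J$ be the number of switches with $\sigma_s=0$. These are the switches whose two tokens are in the same cell.

\begin{claim}\label{c:value}
There is a number $\Lambda$, depending only on $T^*$, such that every tidy ordering $\pi$ satisfies
\begin{equation}\label{e:value}
\val(\pi) \le \Lambda-\|u-y\|^2-\sum_{p \in L}\bigl(u(p)-y(p)\bigr)-J\;.
\end{equation}
Equality holds if $J=0$, each cell is listed in a median order of the copy of $T$ that it contains, and each wall is listed as a concatenation of median orders of its $127$ summands.
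\end{claim}
\Proof
We add up the contributions of the four kinds of pairs.

{\em Pairs of wall vertices.}
The walls together form an ordinal sum of $254K$ copies of $T$.
These pairs contribute at most the optimum of this ordinal sum, with equality under the stated condition by Lemma \ref{l:basic}(i).

{\em A token and a wall vertex.}
The edges between a token $z$ and the wall vertices outside $B_z$ always go forward.
The edges between $z$ and $B_z$ contribute $|B'_z|-|B''_z|=-2t_z$ if $x_z=-1$, and $2t_z$ if $x_z=1$.
So, apart from a constant, the total contribution is
$$
\sum_z 2t_zx_z=\sum_s 2\sigma_s \langle f_s,y \rangle=2\langle u,y \rangle\;.
$$

{\em Tokens of different groups.}
Let $s$ and $s'$ be switches of groups $i<i'$, and consider the four pairs $z=(s,\epsilon)$, $z'=(s',\epsilon')$.

If the slopes are equal, then both homes of $z'$ lie between the two homes of $z$.
The pair therefore contributes $-x_z\epsilon\epsilon'$, and the sum of this over $\epsilon'$ is zero.

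If the slopes are different, then $i^*<(i')^*$, and $z$ precedes $z'$ unless $x_z=1$ and $x_{z'}=-1$. The pair contributes
$$
-\epsilon\epsilon'\langle f_s,f_{s'} \rangle \cdot \frac{1-x_z+x_{z'}+x_zx_{z'}}{2}\;.
$$
When we sum over $\epsilon$ and $\epsilon'$, only the term with $x_zx_{z'}$ survives, and we obtain $-2\sigma_s\sigma_{s'}\langle f_s,f_{s'} \rangle$.
By Lemma \ref{l:vectors}(i) and (ii), the total contribution of all pairs of this kind is
$$
-\|u\|^2+w\sum_s \sigma_s^2=-\|u\|^2+w^4-wJ\;.
$$

{\em Tokens of the same group.}
Fix a group $S$, and suppose first that $\sigma_s \neq 0$ for all $s \in S$.
Then each of its two homes contains a copy of $T$.
The pairs inside these two cells contribute at most $2\,\opt(T)$, with equality under the stated condition.
The pairs that join the two cells and come from different switches contribute $\sum_{s,s' \in S} a_T(s,s')=0$, where $a_T$ is the function $a$ of $T$.
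The two tokens of a switch $s$ contribute $-\sigma_s$.
So the group contributes at most $2\,\opt(T)-\sum_{s \in S}\sigma_s$.

Suppose now that $j$ switches of $S$ have $\sigma_s=0$.
We return to the previous case by moving one token of each of them to its other home.
Each move changes the contribution of the group by at most $2(2m-1)$, and changes $\sum_{s \in S}\sigma_s$ by $1$.
So in general the group contributes at most $2\,\opt(T)-\sum_{s \in S}\sigma_s+(4m-1)j$.
By Lemma \ref{l:vectors}(i) we have $\sum_s \sigma_s=\sum_{p \in L} u(p)$.
Since $4m=w$, all the groups together contribute at most
$$
2K\,\opt(T)-\sum_{p \in L} u(p)+(w-1)J\;.
$$

Adding the four contributions, we find that $\val(\pi)$ is at most a constant plus
$$
2\langle u,y \rangle-\|u\|^2-\sum_{p \in L} u(p)-J\;.
$$
This differs by a constant from the right-hand side of (\ref{e:value}).
Under the stated conditions all of our estimates are equalities.
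\qed

\medskip
The vector $u-y$ has integer coordinates, and $k^2+k \ge 0$ for every integer $k$.
So the right-hand side of (\ref{e:value}) is at most $\Lambda$, and Claim \ref{c:tidy} gives $\opt(T^*) \le \Lambda$.

On the other hand, each of the at least $2^{w^3/2}$ solutions $\sigma$ in Lemma \ref{l:ties} determines a placement of the tokens with $J=0$ and $u=y$.
For this placement we may choose, independently, a median order for each of the $2K$ copies of $T$ in the cells and each of the $254K$ copies in the walls.
By Claim \ref{c:value}, every ordering obtained in this way has value $\Lambda$, so it is a median order.
Different choices give different orderings, because the walls separate the cells. Hence
$$
M(T^*) \ge 2^{w^3/2}M(T)^{256K}=2^{N/512}M(T)^{N/m}\;.
$$
This completes the proof of Theorem \ref{t:step}, and with it the proof of Theorem \ref{t:lower}.
\qed

\section{Proof of Theorem \ref{t:upper}}

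Let $\epsilon=10^{-8}$, $\ell_0=2^8$, and $\ell_j=\ell_{j-1}^4$ for $j \ge 1$.
Put $\lambda_j=\sqrt{\ell_j}/50$, and note that $\ell_{j-1} \le \lambda_j/4$.
We first consider a tournament $T$ with $n=\ell_R$ vertices, where $R \ge 1$.
For $0 \le j \le R$, partition the positions $1,\ldots,n$ into intervals of length $\ell_j$, called {\em $j$-blocks}.
The {\em children} of a $j$-block are the $(j-1)$-blocks that it contains.

A {\em record} consists of a set $Z$ of positions, together with distinct vertices $v_k$ for the positions $k \notin Z$.
Given a record and a vertex $v$, we define a probability distribution $P_v$ on the positions. Let
$$
\tilde{h}_v(g)=\frac{1}{1-\epsilon}\sum_{k \le g,\ k \notin Z} a(v_k,v)\;.
$$
A child $I'$ of a $j$-block $I$ is {\em low} for $v$ if
$$
\max_{g \in I'} \tilde{h}_v(g) \le \max_{g \in I} \tilde{h}_v(g)-\frac{\lambda_j}{2}\;.
$$
Give the low children weight $1/2$ and the other children weight $1$.
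To sample from $P_v$, start with the unique $R$-block and repeatedly pass to a child, chosen with probability proportional to its weight.
On reaching a $0$-block, choose one of its positions uniformly.

\begin{claim}\label{c:record}
For every median order $(v_1,\ldots,v_n)$ of $T$ there is a set $Z$ of positions such that the record $(Z,(v_k)_{k \notin Z})$ satisfies
\begin{equation}\label{e:record}
\prod_{i \in Z} P_{v_i}(i) \ge n^{-|Z|}e^{\epsilon Rn/100}\;.
\end{equation}
\end{claim}
\Proof
Include each position in $Z$ independently with probability $\epsilon$.
Fix a position $i$ and write $v=v_i$.
For $1 \le j \le R$, let $\phi_{ij}$ be the proportion of low children of the $j$-block containing $i$, and let $\theta_{ij}$ be the weight of the child containing $i$. Then
$$
\ln\bigl(nP_v(i)\bigr)=\sum_{j=1}^R Y_{ij}\;, \qquad \mbox{where } Y_{ij}=\ln\frac{\theta_{ij}}{1-\phi_{ij}/2} \ge -\ln 2\;.
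$$
Since $a(v,v)=0$, the variables $Y_{ij}$ are independent of the event $i \in Z$.

Fix $j$, and let $I$ be the $j$-block containing $i$.
The increments of $\tilde{h}_v-h_v$ are independent, have mean zero, and have variance at most $2\epsilon$.
Let ${\cal E}$ be the event that the sum of these increments over every initial segment of $I$ has absolute value at most $\lambda_j/8$.
By Kolmogorov's maximal inequality,
$$
\Pr[\overline{\cal E}] \le \frac{128\epsilon\ell_j}{\lambda_j^2}<\frac{1}{300}\;.
$$
If ${\cal E}$ holds, then for all $g \in I$,
\begin{equation}\label{e:noise}
\bigl|\tilde{h}_v(i)-\tilde{h}_v(g)-d_v(g)\bigr| \le \frac{\lambda_j}{4}\;.
\end{equation}
As $d_v(g) \ge 0$, it follows that the child containing $i$ is not low.

Let $\psi_{ij}$ be the proportion of the positions $g \in I$ with $d_v(g) \ge \lambda_j$. This number does not depend on $Z$.
If a child contains such a position, then $d_v \ge \lambda_j-\ell_{j-1} \ge 3\lambda_j/4$ throughout the child.
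When ${\cal E}$ holds, this child is low by (\ref{e:noise}).
So on ${\cal E}$ we have $\theta_{ij}=1$ and $\phi_{ij} \ge \psi_{ij}$, and thus $Y_{ij} \ge \psi_{ij}/2$. Consequently,
$$
E[Y_{ij}] \ge \frac{\psi_{ij}}{2}-\frac{1/2+\ln 2}{300} \ge \frac{\psi_{ij}}{2}-\frac{1}{250}\;.
$$
Applying Lemma \ref{l:loss} to each $j$-block gives $\sum_i \psi_{ij} \ge n/32$. Hence
$$
E\Bigl[\sum_{i \in Z} \ln\bigl(nP_{v_i}(i)\bigr)\Bigr]=\epsilon\sum_{i,j} E[Y_{ij}] \ge \epsilon Rn\left(\frac{1}{64}-\frac{1}{250}\right) \ge \frac{\epsilon Rn}{100}\;.
$$
Some choice of $Z$ attains at least the expectation.
\qed

\medskip
Now fix a record. It determines the set of vertices that must fill the positions in $Z$, and it determines their distributions $P_v$.
The sum of $\prod_{i \in Z} P_{v_i}(i)$ over all ways of filling these positions is at most $1$.
So at most $n^{|Z|}e^{-\epsilon Rn/100}$ of the orderings that extend this record satisfy (\ref{e:record}).
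There are $2^n$ choices for $Z$, and each gives at most $n^{n-|Z|}$ records.
By Claim \ref{c:record}, for all sufficiently large $R$,
$$
M(T) \le 2^nn^ne^{-\epsilon Rn/100} \le n!\,(2e)^ne^{-\epsilon Rn/100} \le n!\,e^{-\epsilon Rn/200}\;.
$$

Finally, let $n$ be any large integer, and choose $R$ with $\ell_R \le n<\ell_{R+1}$.
Since $\log \ell_{R+1}=32 \cdot 4^R$, we have $R>(\log\log n-5)/2$. By Lemma \ref{l:basic}(ii),
$$
\frac{M(n)}{n!} \le \left(e^{-\epsilon R\ell_R/200}\right)^{\lfloor n/\ell_R \rfloor} \le e^{-\epsilon Rn/400} \le (\log n)^{-cn}
$$
for a suitable absolute constant $c>0$.
\qed

\section{Concluding remarks}

Theorem \ref{t:lower} has a consequence for Kemeny's voting rule, which selects the rankings with the fewest pairwise disagreements with the voters.
With an even number of voters all $n!$ rankings can be tied, for the trivial reason that every pairwise contest can be tied.
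By McGarvey's construction \cite{mcgarvey}, every tournament is the majority relation of a profile with an odd number of voters in which each pairwise contest is won by exactly one vote.
The Kemeny rankings of such a profile are the median orders of the tournament.
Hence an election with $n$ candidates and no pairwise ties can have $(\log n)^{\Omega(n)}$ Kemeny rankings.
The number of voters here grows with $n$, and we do not know whether three voters suffice.

The main remaining problem is the order of magnitude of $\log M(n)$, which is now known to lie between $n\log\log n$ and $n\log n$.
Our construction has only about $\log\log n$ levels for the following reason.
Putting two twins in the same cell may gain an amount proportional to $m$, and the penalty that prevents this is $w$.
A penalty of this size requires the vectors $f_s$ to have about $w^2$ coordinates, so each step raises the order of the tournament to a fixed power.
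It would be interesting to decide whether this is unavoidable, that is, whether $M(n)=(\log n)^{\Theta(n)}$.
A first step would be to prove that $M(n) \le n^{(1-c)n}$ for some $c>0$.

\end{document}
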